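\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\Kilbert}{\mathcal{K}}
\newcommand{\Mom}{\mathsf{M}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\NNN}{\mathbb{N}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\GAP}{\textup{GAP}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}

\title{Canonical Typicality and GAP Measures\\ at Polynomial Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

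\begin{document}
\maketitle

\begin{abstract}
Canonical typicality asserts that a wave function drawn from a thermal ensemble, such as the GAP (or Scrooge) measure of a Gibbs state $\rho$, gives thermal states to its subsystems. Almost none of these wave functions can be produced, as they require exponentially many quantum gates. We show that this complexity is not needed. For every finite-range Hamiltonian on $N$ spins, in every dimension and at every positive temperature, we construct an ensemble of wave functions that agrees with $\GAP(\rho)$, up to an error $\varepsilon$, in every experiment on $k$ copies. Its members arise from the thermofield double of $\rho$, without postselection, by one layer of unitaries acting on $O(\log(Nk/\varepsilon))$ qubits each. They therefore have the same circuit complexity as the thermofield double, up to an additive polynomial. In particular, they can be prepared in polynomial time for spin chains and at high temperature. The same wave functions obey canonical typicality in trace norm on macroscopic regions. For translation invariant systems away from first-order transitions, this holds up to the optimal size of half the system. No decay of correlations is assumed, so critical points and ordered phases are included. We also obtain dynamical typicality, a version for the uniform measure on an energy shell, and the distribution of the conditional wave function in any fixed basis.
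\end{abstract}

\section{Introduction}

An isolated quantum system in a pure state can look thermal. The basic theorem to this effect is canonical typicality \cite{PSW06,GLTZ06}: if $\psi$ is drawn uniformly from the unit sphere of an energy shell, then its reduced density matrix on a subsystem $S$ is very probably close to that of the thermal density matrix $\rho$,
\be\label{cantyp}
\rho_S^\psi\approx\rho_S\,.
\ee
For a general $\rho$, and in particular for the Gibbs state $\rho=e^{-\beta H}/Z$, the place of the uniform distribution is taken by the measure $\GAP(\rho)$, also called the Scrooge measure \cite{JRW94,GLTZ06b}. It describes conditional wave functions in equilibrium \cite{GLMTZ16} and is the limit predicted in ``deep thermalization'' \cite{Mark24}. Teufel, Tumulka, and Vogel \cite{TTV} proved L\'evy's lemma for GAP measures and deduced \eqref{cantyp}, as well as dynamical typicality, for $\GAP(\rho)$-most $\psi$.

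These theorems share a weakness. The wave functions that can be produced in a time polynomial in the number $N$ of spins form a set of negligible measure \cite{PQSV11}, so a statement about most wave functions need not apply to any of them. At infinite temperature, the theory of designs overcomes this objection: small random circuits reproduce the moments of the uniform distribution \cite{BHH16,SHH25}. At finite temperature, the resources needed for GAP statistics have recently been investigated by McGinley and Schuster \cite{MS25} and by Mok, Haug, Ho, and Preskill \cite{MHHP26}. The former prove lower bounds on circuit size. The latter obtain GAP moments from time evolution over arbitrarily long times, or from measurements, which yield a different wave function in each run.

In this paper, we show that a typical thermal wave function need not be harder to produce than the canonical purification $\kket{\sqrt\rho}$ of the Gibbs state, known as the \emph{thermofield double}. We construct a random $\psi$ with three properties. First, $k$ copies of $\psi$ cannot be distinguished, up to an error $\varepsilon$, from $k$ copies of a $\GAP(\rho)$-distributed wave function. Second, there are unitaries $U_j$, acting on disjoint sets of $O(\log(Nk/\varepsilon))$ qubits, such that
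\be\label{intro}
U_1\cdots U_n\,\bigl(\kket{\sqrt\rho}\otimes\text{Bell pairs}\bigr)\approx\psi\otimes|0\rangle\,.
\ee
Third, \eqref{cantyp} holds in trace norm for regions $S$ that contain a fixed fraction of all spins. The first two properties form Theorem~\ref{thm:main}, and the third is Theorem~\ref{thm:CT}. They hold for all finite-range Hamiltonians, in all dimensions, and at all positive temperatures.

The ensemble is of a familiar type: $\psi$ is proportional to $e^{-\beta H/2}\phi$ with $\phi$ a random matrix product state. Such a state results from the thermofield double when the second copy of the system is projected onto a vector determined by $\phi$, but this outcome has exponentially small probability. Our main observation is that the projection can be carried out block by block, each time by a unitary. Suppose that a block carries much more thermal entropy than entanglement with its surroundings. Then the outcome of a random measurement on its second copy is nearly independent of everything outside the block, and by Uhlmann's theorem a prescribed outcome can be produced by a unitary inside the block. At every positive temperature, the entropy is a volume term and the entanglement a surface term, so blocks of logarithmic volume suffice. The unitary can even be chosen to avoid a given part of the block, and this yields \eqref{cantyp}.

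Several ingredients have a history. States of the form $e^{-\beta H/2}\phi$ are the thermal pure quantum states of Sugiura and Shimizu \cite{SS13}. Quantum algorithms for them, such as \cite{CKB23}, apply $e^{-\beta H/2}$ by postselection, at a cost that is in general exponential in $N$. For chains, random matrix product states are an established numerical substitute \cite{Gar13,ISH21}, and Garnerone \cite{Gar13} showed that they are approximate 2-designs. The combination of decoupling with Uhlmann's theorem comes from state merging \cite{HOW07,DBWR14}; for its role in removing postselection, see also \cite{Wang25}. Our surface estimate is a variant of known thermal area laws \cite{WVHC08,SDHS16,Renyi26}. Chiba and Yoneta \cite{CY24} construct thermal pure states from antipodal Bell pairs for Hamiltonians with a suitable symmetry. Finally, Gibbs states are mixtures of product states at high temperature \cite{BLMT24}, and of constant-depth states on chains \cite{PSBM26}. Such mixtures have the right density matrix, but their members do not satisfy \eqref{cantyp} on large regions. To our knowledge, neither the equivalence \eqref{intro} nor its consequence for macroscopic regions was known.

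Section~\ref{sec:back} explains the problem and defines the ensemble. Section~\ref{sec:results} contains the results and their discussion, Section~\ref{sec:proofs} the proofs, and Section~\ref{sec:concl} a summary.

\section{Motivation and Background}\label{sec:back}

\subsection{Motivation}

L\'evy's lemma itself shows that GAP-typical wave functions are out of reach. By Corollary~1 of \cite{TTV}, the probability that $|\langle\varphi|\psi\rangle|^2>1/2$ for a given unit vector $\varphi$ is at most $12\exp(-c/\|\rho\|)$ with a universal $c>0$, provided $\|\rho\|\le1/4$. For a Gibbs state, $\|\rho\|$ is exponentially small in $N$ (Lemma~\ref{lem:entropy} below). As there are only $\exp(O(G\log G))$ circuits of $G\ge N$ gates from a finite gate set, most $\psi$ require exponentially many gates. One must therefore either give up the measure or give up the claim that it describes states that occur. We change the measure and keep its predictions.

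For this purpose it matters that a preparation can be repeated. A single copy of a random $\psi$ reveals only the density matrix of the ensemble, whereas typicality concerns the individual $\psi$, and testing it takes several copies of the same $\psi$. One can sample approximately from $\GAP(\rho)$ by measuring the second half of a purification in a random basis \cite{GLMTZ16,MHHP26}, but one then waits exponentially long for the same outcome to recur. What we want is a random \emph{circuit} that, once chosen, produces the same wave function in every run.

\subsection{Mathematical Setup and Some Background}\label{sec:setup}

\paragraph{Lattice system.}
Let $\Lambda=\{1,\dots,L\}^D$, with open or periodic boundary conditions, and $N=L^D$. Each site carries $\CCC^q$ with $q\ge2$. We write $\Hilbert_Y$ for the Hilbert space of $Y\subset\Lambda$, and $\Hilbert=\Hilbert_\Lambda$. The Hamiltonian is $H=\sum_Xh_X$, where $h_X$ is self-adjoint and acts on $X\subset\Lambda$, and
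\be
h_X=0\ \text{ if }\operatorname{diam}X>r\,,\qquad\sum_{X\ni x}\|h_X\|\le J\ \text{ for all }x\in\Lambda\,.
\ee
We fix $0\le\beta<\infty$ and set $\rho=e^{-\beta H}/Z$ and $H_Y=\sum_{X\subset Y}h_X$. Unless stated otherwise, constants and polynomials depend only on $D,q,r,J,\beta$. One such constant is
\be\label{c0}
c_0:=e^{-4\beta J-1}\,.
\ee

\paragraph{Norms and circuits.}
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms, and $\|\cdot\|_{\tr}=\|\cdot\|_1$. The size of a circuit is its number of two-qubit gates, the sites being encoded in qubits. Any two qubits may interact, and work qubits that start and end in $|0\rangle$ are allowed. Errors of preparation are measured in the vector norm.

\paragraph{GAP measure and designs.}
Let $\Psi^{\rm G}$ be a complex Gaussian vector with mean 0, phase invariant distribution, and covariance a density matrix $\sigma$. The measure $\GAP(\sigma)$ on the unit sphere is defined by the averages
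\be\label{GAPdef}
\GAP(\sigma)(f)=\EEE\Bigl[\|\Psi^{\rm G}\|^2f\bigl(\Psi^{\rm G}/\|\Psi^{\rm G}\|\bigr)\Bigr]\,.
\ee
If $\sigma$ is a normalized projection, it is the uniform distribution on the unit sphere of the range of $\sigma$. Following \cite{MS25,MHHP26}, we call a random unit vector $\psi$ an \emph{$\varepsilon$-approximate $k$-design for} $\GAP(\sigma)$ if
\be
\Bigl\|\EEE\,\pr{\psi}^{\otimes k}-\GAP(\sigma)\bigl(\pr{\cdot}^{\otimes k}\bigr)\Bigr\|_{\tr}\le\varepsilon\,.
\ee
In that case, the outcome probabilities of every experiment on $k$ copies agree for the two ensembles up to $\varepsilon$.

\paragraph{Thermofield double.}
For a linear map $X$ we put $\kket{X}=\sum_iX|i\rangle\otimes|i\rangle$, where $|i\rangle$ runs through the standard product basis of the domain of $X$. The thermofield double is the unit vector $\kket{\sqrt\rho}\in\Hilbert\otimes\Hilbert'$, where $\Hilbert'$ is a second copy of $\Hilbert$.

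\paragraph{Cells and blocks.}
Given an integer $\ell$, divide $\Lambda$ into boxes $c$ whose sides have lengths in $[\ell,2\ell)$. We call them \emph{cells}. Given $k\in\NNN$, $\varepsilon\in(0,1)$, and a constant $C$, set
\be\label{param}
t=\bigl\lceil C\ln(2Nk/\varepsilon)\bigr\rceil\,,\qquad\chi=\bigl\lceil72Nk^2/\varepsilon^2\bigr\rceil\,.
\ee
Group the cells into \emph{blocks} $R_1,\dots,R_n$, each consisting of at least $t$ and at most $2t$ cells. The cells of a block need not be adjacent. We assume throughout that $\Lambda$ is large enough for such a division. If it is not, then $\dim\Hilbert\le\poly(Nk/\varepsilon)$, and every wave function can be prepared at polynomial cost.

\paragraph{The ensemble.}
Join each block $j<n$ to block $j+1$ by a \emph{bond}, that is, by the vector $\chi^{-1/2}\sum_{a=1}^\chi|a\rangle|a\rangle$, with one half assigned to each of the two blocks. Let $M_j$ be the tensor product of $\Hilbert'_{R_j}$ with the (at most two) bond halves of block $j$, and let
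\be
\Omega:=\kket{\sqrt\rho}\otimes\text{(all bonds)}\ \in\ \bigotimes_{j=1}^n\bigl(\Hilbert_{R_j}\otimes M_j\bigr)\,.
\ee
Let $g_j\in M_j$ be independent complex Gaussian vectors with mean 0 and covariance $I$, and $g=(g_1,\dots,g_n)$. Fixing the bond indices of $g_j$ gives vectors $g_j^{aa'}$, which we regard as elements of $\Hilbert_{R_j}$. We define
\be\label{ensemble}
\phi:=\chi^{-\frac{n-1}2}\!\!\sum_{a_1,\dots,a_{n-1}}\!\!g_1^{a_1}\otimes g_2^{a_1a_2}\otimes\dots\otimes g_n^{a_{n-1}}\,,\qquad\Psi:=\sqrt\rho\,\phi\,,\qquad\psi:=\frac{\Psi}{\|\Psi\|}\,.
\ee
From now on, $\psi$ denotes this random vector. Finally, we fix a basis vector $|0\rangle$ in each $M_j$ and write $|0\rangle$ also for their product.

\section{Main Results}\label{sec:results}

\subsection{Statements}

\begin{thm}[GAP measures from one layer of unitaries]\label{thm:main}
There are constants $\ell$ and $C$ such that the following holds for all $N$, $k$, $\varepsilon$, and every division into cells and blocks as above.
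\begin{itemize}
\item[(a)] $\psi$ is an $\varepsilon$-approximate $k$-design for $\GAP(\rho)$.
\item[(b)] There are unitaries $U_j$ on $\Hilbert_{R_j}\otimes M_j$, with $U_j$ depending only on $g_j$, such that
\be\label{mainb}
\EEE\,\bigl\|U_1\cdots U_n\Omega-\psi\otimes|0\rangle\bigr\|\le\frac\varepsilon k\,.
\ee
Each $U_j$ acts on $O(\log(2Nk/\varepsilon))$ qubits.
\end{itemize}
\end{thm}

A design with error $\varepsilon$ controls the reduced density matrices only of subsystems with about $\log(1/\varepsilon)$ spins. The next theorem goes far beyond that. Let $\bar S$ be the union of the cells that meet $S\subset\Lambda$. We call $S$ \emph{$\theta$-admissible} if $|\bar S\cap R_j|\le\theta|R_j|$ for all $j$. For a translation invariant interaction, let $p(\beta)=\lim|Y|^{-1}\ln\tr e^{-\beta H_Y}$ denote the pressure, the limit being taken over boxes $Y$ whose shortest side tends to infinity.

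\begin{thm}[Canonical typicality on macroscopic regions]\label{thm:CT}
Let $0<\theta'<\theta$, and assume one of the following:
\begin{itemize}
\item[(i)] $\theta\le c_0/(4\ln q)$;
\item[(ii)] $\theta<1/2$, the interaction is translation invariant, and $p$ is differentiable at $\beta$.
\end{itemize}
Then $\ell$ and $C$ in Theorem~\ref{thm:main} can be chosen, depending also on $\theta$, $\theta'$ and, in case (ii), on the interaction, so that in addition
\be\label{CTbound}
\EEE\,\max_{S\ \theta\text{-admissible}}\bigl\|\rho_S^\psi-\rho_S\bigr\|_{\tr}\le\varepsilon\,.
\ee
Moreover, let at most $N^2$ regions $S$ with $|\bar S|\le\theta'N$ be given, and assign the cells to blocks of prescribed sizes uniformly at random. Then, with probability at least $1-\varepsilon$, all of these regions are $\theta$-admissible.
\end{thm}

\begin{rmk}
There are at most $N^2$ boxes in $\Lambda$, and a box satisfies $|\bar S|\le|S|+4D\ell N/L$. In case (ii) and for large $N$, a single $\psi$ is therefore thermal \emph{simultaneously on all boxes} that contain up to, say, $49\%$ of the spins. Since $|\bar S|\le(2\ell)^D|S|$ always holds, any given set $S$ of sufficiently small positive density is covered as well, whatever its shape.\hfill$\diamond$
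\end{rmk}

In the corollaries, the parameters are as in Theorem~\ref{thm:main}. The first one turns \eqref{mainb} into an algorithm.

\begin{cor}[Circuit complexity]\label{cor:circuit}
There is a constant $C'$ with the following property. Suppose that a circuit of size $G$ prepares $\kket{\sqrt\rho}$ with error at most $(\varepsilon/2Nk)^{C'}$. From $\poly(Nk/\varepsilon)$ runs of this circuit and in classical time $\poly(Nk/\varepsilon)$, one can compute for given $g$ a circuit of size $G+\poly(Nk/\varepsilon)$ whose output $\Phi$ satisfies $\EEE\|\Phi-\psi\otimes|0\rangle\|\le\varepsilon/k$.
\end{cor}

Circuits of size $\poly(N/\delta)$ that prepare the thermofield double with error $\delta$ are known for qubits in any dimension when $\beta$ is below a constant \cite{RFA24}, and for open chains at every fixed $\beta$ \cite{BC25}; see \cite{HIY26} for further sufficient conditions. In these cases, the wave functions of Theorems~\ref{thm:main} and \ref{thm:CT} can be prepared in polynomial time without any further hypothesis.

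Next, we turn to time evolution. As $H$ need not be homogeneous, $\rho$ may be a local equilibrium state with a non-constant temperature profile, which is then evolved with a different Hamiltonian.

\begin{cor}[Dynamical typicality]\label{cor:dyn}
Let $k\ge2$. For every operator $B$, every measurable family $s\mapsto V_s$ of unitaries on $\Hilbert$, and every $T>0$,
\be
\EEE\,\frac1T\int_0^T\Bigl|\langle V_s\psi|B|V_s\psi\rangle-\tr\bigl(V_s\rho V_s^*B\bigr)\Bigr|^2ds\le8\varepsilon\|B\|^2\,.
\ee
The same bound holds at each fixed time.
\end{cor}

The ensemble of the original canonical typicality theorem can be treated as well. Fix a width $w\in(0,1]$. Let $P_E$ be the spectral projection of $H$ for $[E-w,E]$, and let $m(E)=\tr(\rho P_E)$. Then $m(E)\,dE/w$ is a probability distribution, namely the energy distribution of $\rho$ smeared over the width $w$.

\begin{cor}[Micro-canonical ensemble]\label{cor:mc}
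There is a constant $C''$ with the following property. Let $\delta\in(0,1)$, and carry out the construction with $\varepsilon'=(\varepsilon\delta w/2Nk)^{C''}$ in place of $\varepsilon$. Then, for all $E$ outside a set of probability $\delta$, the vector $\psi_\mc=P_E\phi/\|P_E\phi\|$ is an $\varepsilon$-approximate $k$-design for the uniform distribution on the unit sphere of $P_E\Hilbert$. Under the hypothesis of Corollary~\ref{cor:circuit} for $\varepsilon'$, one obtains with probability at least $1-\varepsilon$ a circuit of size $G+\poly(1/\varepsilon')$ that prepares $\psi_\mc$ with error at most $\varepsilon$ whenever it signals success, and that does so with probability at least $1/\poly(1/\varepsilon')$.
\end{cor}

Our last corollary concerns the conditional wave function. Let $\Hilbert=\Hilbert_a\otimes\Hilbert_b$, and let $(|y\rangle)$ be an orthonormal basis of $\Hilbert_b$, for example the basis of spin configurations. The conditional wave function of $a$ equals $\langle y|\psi\rangle/\|\langle y|\psi\rangle\|$ with probability $\|\langle y|\psi\rangle\|^2$. We denote its distribution by $\mathrm{Born}^\psi_a$, and we put $p_y=\tr\langle y|\rho|y\rangle$ and $\rho_y=\langle y|\rho|y\rangle/p_y$.

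\begin{cor}[Conditional wave function in a fixed basis]\label{cor:cond}
Let $f$ be a continuous function on the unit sphere of $\Hilbert_a$, and let $\delta>0$. There is $\varepsilon_0>0$, depending only on $\dim\Hilbert_a$, $f$, and $\delta$, such that for $\varepsilon\le\varepsilon_0$ and every fixed basis $(|y\rangle)$,
\be
\PPP\Bigl\{\Bigl|\mathrm{Born}_a^\psi(f)-\sum_yp_y\,\GAP(\rho_y)(f)\Bigr|>\delta\Bigr\}\le\delta\,.
\ee
\end{cor}

If $a$ and $b$ do not interact, then every $\rho_y$ is the Gibbs state of $a$, and the limit is its GAP measure. A moment version of Corollary~\ref{cor:cond}, for designs with small relative error, is Theorem~2 of \cite{MHHP26}. The new point is that the global wave function can be prepared.

\subsection{Discussion}

\begin{rmk}{\it The role of the thermofield double.}
The unitaries in \eqref{mainb} can be inverted. Thus, a circuit for $\psi$ yields a circuit for $\kket{\sqrt\rho}$, with the error of \eqref{mainb} and polynomially many additional gates. The hypothesis of Corollary~\ref{cor:circuit} is therefore also necessary, at that accuracy, for preparing our ensemble. Some hypothesis is needed for any ensemble, since already a 1-design prepares the Gibbs state. The inverse also shows that the \emph{entire} Gibbs state, and not only its marginals, can be recovered from one typical $\psi$ by operations on single blocks.\hfill$\diamond$
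\end{rmk}

\begin{rmk}{\it The fraction $1/2$ is optimal.}
In case (ii), $\rho$ has entropy $s|S|+o(N)$ on macroscopic boxes $S$, where $s=p(\beta)-\beta p'(\beta)>0$. Take $\varepsilon=1/N$. By Fannes' inequality, $\psi$ then has the same entanglement entropy, up to $o(N)$, on boxes that contain a fraction less than $\theta'$ of the spins. So $\psi$ obeys a volume law with the thermal coefficient. A slab that contains a fraction more than $1-\theta'$ has the same entanglement entropy as its complement, and this is too small for \eqref{cantyp}. Hence no pure state can satisfy \eqref{cantyp} on all boxes up to a fraction greater than $1/2$.\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it Geometry of the blocks.}
The two theorems leave the shape of the blocks free. If the blocks are compact and consecutive blocks are adjacent, then the $U_j$ and the bonds are geometrically local, and Theorem~\ref{thm:main} still holds. The volume law requires scattered blocks, as in the last part of Theorem~\ref{thm:CT}.\hfill$\diamond$
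\end{rmk}

\begin{rmk}{\it What is lost in comparison with $\GAP(\rho)$.}
The bounds of \cite{TTV} are exponentially small in $N$, whereas polynomial cost gives us errors that are an arbitrary inverse power of $N$. The degrees of our polynomials are large and grow quickly with $\beta$. A cost that grows with $k$ cannot be avoided, since a $k$-design needs about $kN$ gates up to logarithms \cite{MS25}; Corollary~\ref{cor:circuit} complements this lower bound. Finally, our circuits are designed for the purpose, and we do not claim that the time evolution of $H$ generates these wave functions.\hfill$\diamond$
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{Moments of the Ensemble}

For a permutation $\pi$ of $m$ objects, let $P(\pi)$ be the operator that permutes $m$ tensor factors, and let $|\pi|$ be $m$ minus the number of cycles of $\pi$. For $u\ge0$,
\be\label{cycles}
\sum_\pi u^{|\pi|}=\prod_{i=1}^{m-1}(1+iu)\le e^{m^2u/2}\,.
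\ee
By Wick's rule, a Gaussian vector with covariance $\sigma$ has the moments
\be
\EEE\,\pr{\Psi^{\rm G}}^{\otimes m}=\Mom_m(\sigma):=\sigma^{\otimes m}\sum_\pi P(\pi)\,.
\ee

\begin{lemma}\label{lem:moments}
Let $A$ be a linear map from $\Hilbert$ to a finite-dimensional Hilbert space, and let $\sigma=AA^*$. For all $m\in\NNN$, with $\kappa_m=e^{nm^2/(2\chi)}-1$,
\be
(1-\kappa_m)\,\Mom_m(\sigma)\le\EEE\,\pr{A\phi}^{\otimes m}\le(1+\kappa_m)\,\Mom_m(\sigma)\,.
\ee
\end{lemma}

\begin{proof}
It suffices to treat $A=I$ and then conjugate with $A^{\otimes m}$. Wick's rule gives one permutation $\pi_j$ for each $g_j$. The indices of the bond between $j$ and $j+1$ are then free to take one value per cycle of $\pi_j^{-1}\pi_{j+1}$. Hence
\be
\EEE\,\pr{\phi}^{\otimes m}=\sum_{\pi_1,\dots,\pi_n}\ \prod_{j=1}^{n-1}\chi^{-|\pi_j^{-1}\pi_{j+1}|}\ \bigotimes_{j=1}^nP_{R_j}(\pi_j)\,.
\ee
The terms with $\pi_1=\dots=\pi_n$ add up to $\Mom_m(I)$, which is $m!$ times the projection onto the symmetric subspace. By \eqref{cycles}, the other terms have total weight at most $m!\,\kappa_m$, so their sum has norm at most $m!\,\kappa_m$. This sum is self-adjoint and supported on the symmetric subspace, because the left-hand side and $\Mom_m(I)$ are. It therefore lies between $-\kappa_m\Mom_m(I)$ and $\kappa_m\Mom_m(I)$.
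\end{proof}

The next lemma compares with GAP measures; see \cite{MS25} for a sharper comparison of GAP and Gaussian moments.

\begin{lemma}\label{lem:design}
Suppose that $\sigma=AA^*$ is a density matrix and that $x:=k^2(n/\chi+\|\sigma\|)\le1/4$. Then $\EEE(\|A\phi\|^{2k}-1)^2\le3x$. The $k$-th moment of $A\phi/\|A\phi\|$ is within $6\sqrt x$, in trace norm, both of $\Mom_k(\sigma)$ and of the $k$-th moment of $\GAP(\sigma)$.
\end{lemma}

\begin{proof}
The vector $A\phi$ is a non-zero polynomial in $g$, so it is almost surely non-zero. Let $z=\|A\phi\|^2$; then $\EEE z=1$. A cycle of length $i$ contributes the factor $\tr\sigma^i\le\|\sigma\|^{i-1}$ to $\tr\Mom_m(\sigma)$, so \eqref{cycles} gives $\tr\Mom_m(\sigma)\le e^{m^2\|\sigma\|/2}$. By Lemma~\ref{lem:moments}, $\EEE z^{2k}\le e^{2x}$, and by Jensen's inequality, $\EEE z^k\ge1$. Hence $\EEE(z^k-1)^2\le e^{2x}-1\le3x$.

Normalizing $A\phi$ thus changes its $k$-th moment by at most $\EEE|z^k-1|\le\sqrt{3x}$. By Lemma~\ref{lem:moments}, the unnormalized moment differs from $\Mom_k(\sigma)$ by at most $\kappa_k\tr\Mom_k(\sigma)\le e^{x/2}-1\le x$. Finally, $z_0=\|\Psi^{\rm G}\|^2$ obeys the same bounds as $z$. By \eqref{GAPdef}, the $k$-th moment of $\GAP(\sigma)$ differs from $\Mom_k(\sigma)$ by at most $\EEE|z_0^k-z_0|\le2\sqrt{3x}$. The sum of the three errors is $3\sqrt{3x}+x\le6\sqrt x$.
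\end{proof}

\subsection{Two Properties of Gibbs States}

For $Y\subset\Lambda$, let $\tau_Y=e^{-\beta H_Y}/\tr e^{-\beta H_Y}$, so that $\tau_\Lambda=\rho$. The first property is that the entropy is extensive at every positive temperature.

\begin{lemma}\label{lem:entropy}
For every $Y\subset\Lambda$, $\|\tau_Y\|\le e^{-c_0|Y|}$.
\end{lemma}

\begin{proof}
Take a ground state of $H_Y$, with energy $E_0$, and replace each spin independently with probability $u=2c_0<1$ by $I/q$. Call the resulting density matrix $\omega$. The expectation of $h_X$ changes by at most $2u|X|\,\|h_X\|$, so $\tr(\omega H_Y)\le E_0+2uJ|Y|$.

King \cite{King03} proved that the minimal output entropy of a tensor product of depolarizing channels is the sum of their minimal output entropies. A pure state of one spin is mapped to a density matrix with $q-1$ eigenvalues equal to $u/q$. Therefore
\be
-\tr\omega\ln\omega\ge|Y|\,(q-1)\frac uq\ln\frac qu\ge|Y|\,\frac u2\ln\frac2u=|Y|\,\frac u2\,(4\beta J+1)\,.
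\ee
The Gibbs variational principle now yields
\be
-\ln\|\tau_Y\|=\ln\tr e^{-\beta H_Y}+\beta E_0\ge-\tr\omega\ln\omega-2\beta uJ|Y|\ge c_0|Y|\,.
\ee
\end{proof}

The second property is an area law in a form that also controls the individual terms. It uses the Dyson series, as does the negativity bound of \cite{SDHS16}.

\begin{lemma}\label{lem:area}
Let $R$ be a union of cells and $W=C_0J|R|/\ell$, where $C_0=2Dr\,q^{2(2r+1)^D}$. Then
\be\label{decomp}
\sqrt\rho=\int\nu(d\lambda)\,\Bigl(\bigotimes_{c\subset R}X_c^\lambda\Bigr)\otimes Y^\lambda\,,
\ee
where $\nu$ is a complex measure of total variation at most $e^{\beta W}$, the operator $Y^\lambda$ acts on $\Lambda\setminus R$ and has $\|Y^\lambda\|_2\le1$, and $X_c^\lambda$ acts on $c$ and satisfies
\be\label{Schatten}
\|X_c^\lambda\|_p^p\le\tr\tau_c^{p/2}\qquad\text{for all }p\ge1\,.
\ee
\end{lemma}

\begin{proof}
Write $H=H_0+V$ with $H_0=\sum_{c\subset R}H_c+H_{\Lambda\setminus R}$. Each term $h_X$ of $V$ meets some cell $c\subset R$ without being contained in it. So $X$ contains one of the at most $2Dr|c|/\ell$ sites of $c$ that lie within distance $r$ of the complement of $c$. Expanding each such $h_X$ in products of matrix units, we obtain $V=\sum_\mu v_\mu Q_\mu$, where each $Q_\mu$ is a tensor product of one-site operators of norm 1, and $\sum_\mu|v_\mu|\le W$. In particular, $\|V\|\le W$, and so $Z\ge e^{-\beta W}Z_0$ with $Z_0=\tr e^{-\beta H_0}$.

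The Dyson series reads
\be
e^{-\beta H/2}=\sum_{m\ge0}\sum_{\mu_1,\dots,\mu_m}\prod_{i=1}^m(-v_{\mu_i})\int e^{-s_0H_0}Q_{\mu_1}e^{-s_1H_0}\cdots Q_{\mu_m}e^{-s_mH_0}\,ds\,,
\ee
where the integral runs over $s_i\ge0$ with $\sum_is_i=\beta/2$. This simplex has volume $(\beta/2)^m/m!$, so the total weight is at most $e^{\beta W/2}$. Each integrand is a tensor product over the cells of $R$ and the set $\Lambda\setminus R$. Let $X_c^\lambda$ be its factor on $c$, divided by $(\tr e^{-\beta H_c})^{1/2}$, and define $Y^\lambda$ likewise. The remaining scalar $(Z_0/Z)^{1/2}\le e^{\beta W/2}$ is absorbed into $\nu$.

H\"older's inequality with the exponents $p_i=p\beta/(2s_i)$, whose reciprocals add up to $1/p$, bounds the $p$-norm of the factor on $c$ by
\be
\prod_{i=0}^m\bigl\|e^{-s_iH_c}\bigr\|_{p_i}=\bigl(\tr e^{-p\beta H_c/2}\bigr)^{1/p}\,.
\ee
This is \eqref{Schatten}. The same argument with $p=2$ gives $\|Y^\lambda\|_2\le1$. (For $\beta=0$, only the term $m=0$ occurs, and the claim is trivial.)
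\end{proof}

\subsection{Replacing One Projection by a Unitary}

\begin{lemma}\label{lem:Uhlmann}
Let $\xi,\xi'$ be vectors in a tensor product $\Kilbert\otimes\Kilbert'$ of finite-dimensional spaces, with reduced density matrices $\sigma,\sigma'$ on $\Kilbert'$ (not necessarily normalized). Then there is a unitary $U$ on $\Kilbert$ such that $\|U\xi-\xi'\|^2\le\|\sigma-\sigma'\|_{\tr}$.
\end{lemma}

\begin{proof}
By Uhlmann's theorem \cite{Uhl76}, the maximum of $\mathrm{Re}\,\langle\xi'|U\xi\rangle$ over $U$ equals $\|\sqrt\sigma\sqrt{\sigma'}\|_{\tr}$, which is at least $\tr\sqrt\sigma\sqrt{\sigma'}$. So the minimum of $\|U\xi-\xi'\|^2$ is at most $\|\sqrt\sigma-\sqrt{\sigma'}\|_2^2$. By the Powers--St{\o}rmer inequality \cite{PS70}, this is at most $\|\sigma-\sigma'\|_{\tr}$.
\end{proof}

The decoupling estimate that we need is the following.

\begin{lemma}\label{lem:decouple}
Let $0<\eta\le1/2$ and $b_1\le b_2$. Let $X_i:\Kilbert_i'\to\Kilbert_i$ for $i=1,2$ and $X':\Kilbert_1'\otimes\Kilbert_2'\to\Kilbert_1\otimes\Kilbert_2$ have Hilbert--Schmidt norm at most 1, and suppose that
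\be
\tr(X_1^*X_1)^{1-\eta}\le e^{\eta b_1}\,,\qquad\tr(X_2^*X_2)^{1+\eta}\le e^{-\eta b_2}\,.
\ee
For a Gaussian vector $g\in\Kilbert_1'\otimes\Kilbert_2'$ with covariance $I$, put
\be
\Delta(X,X')=\tr_{\Kilbert_2}\bigl[X\,(\pr{g}-I)\,X'^*\bigr]\,.
\ee
Then $\EEE\|\Delta(X_1\otimes X_2,X')\|_{\tr}\le5\,e^{-\eta(b_2-b_1)/6}$.
\end{lemma}

\begin{proof}
We use two bounds that hold for every $X$. First, by the Cauchy--Schwarz inequality,
\be\label{crude}
\EEE\|\Delta(X,X')\|_{\tr}\le\EEE\bigl(\|Xg\|\,\|X'g\|\bigr)+\|XX'^*\|_{\tr}\le2\|X\|_2\,.
\ee
Second, the matrix element $\langle i|\Delta|i'\rangle$ equals $\langle g|Q|g\rangle-\tr Q$ with $Q=X'^*(|i'\rangle\langle i|\otimes I)X$, and its mean square is $\tr QQ^*$. Summing over $i,i'$ gives
\be\label{HS}
\EEE\|\Delta(X,X')\|_2^2=\tr\bigl[(\tr_{\Kilbert_1}XX^*)(\tr_{\Kilbert_1}X'X'^*)\bigr]\le\bigl\|\tr_{\Kilbert_1}XX^*\bigr\|\,.
\ee

Let $u=(b_2-b_1)/3$. Obtain $\tilde X_1$ from $X_1$ by deleting the singular values whose square is less than $e^{-b_1-u}$. Then $\tilde X_1$ has rank at most $e^{b_1+u}$, and
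\be
\|X_1-\tilde X_1\|_2^2\le e^{-\eta(b_1+u)}\tr(X_1^*X_1)^{1-\eta}\le e^{-\eta u}\,.
\ee
Obtain $\tilde X_2$ from $X_2$ by deleting the singular values whose square exceeds $e^{-b_2+u}$. Then $\|\tilde X_2\|^2\le e^{-b_2+u}$, and
\be
\|X_2-\tilde X_2\|_2^2\le e^{\eta(b_2-u)}\tr(X_2^*X_2)^{1+\eta}\le e^{-\eta u}\,.
\ee
By \eqref{crude}, replacing $X_1\otimes X_2$ with $\tilde X=\tilde X_1\otimes\tilde X_2$ costs at most $4e^{-\eta u/2}$. The range of $\Delta(\tilde X,X')$ lies in that of $\tilde X_1$, and $\|\tr_{\Kilbert_1}\tilde X\tilde X^*\|\le\|\tilde X_2\|^2$. Since $\|\Delta\|_{\tr}\le(\operatorname{rank}\Delta)^{1/2}\|\Delta\|_2$, we get from \eqref{HS} that
\be
\EEE\|\Delta(\tilde X,X')\|_{\tr}\le e^{(b_1+u)/2}\,e^{(-b_2+u)/2}=e^{-u/2}\,.
\ee
The total is at most $5e^{-\eta u/2}$.
\end{proof}

We now apply this to one block. Let $g_{j,i}$ be the components of $g_j$ in the standard basis, and define on $M_j$ the operator
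\be
K_j:=|0\rangle\sum_ig_{j,i}\langle i|\,.
\ee
It satisfies $K_j\kket{X}=Xg_j\otimes|0\rangle$ for every linear map $X$ with domain $M_j$, and hence
\be\label{Kprop}
K_1\cdots K_n\Omega=\Psi\otimes|0\rangle\,,\qquad\EEE K_j^*K_j=I\,.
\ee
For a union $T\subset R_j$ of cells, let
\be
\delta_{j,T}:=\min\bigl\{\|U\Omega-K_j\Omega\|:\ U\text{ unitary on }\Hilbert_T\otimes M_j\bigr\}\,,
\ee
and let $U_{j,T}$ be a minimizer, chosen as a measurable function of $g_j$. Denote the R\'enyi entropy per site of a cell by
\be
s_\alpha(c):=\frac{\ln\tr\tau_c^\alpha}{(1-\alpha)|c|}\,.
\ee

\begin{prop}\label{prop:block}
Let $0<\eta\le1/2$, $0\le\theta<1$, and $\gamma\ge0$ be such that
\be\label{margin}
(1-\theta)\min_cs_{1+\eta}(c)-\theta\max_cs_{1-\eta}(c)\ge\gamma\,.
\ee
If $|R_j\setminus T|\le\theta|R_j|$, then
\be
\EEE\,\delta_{j,T}^2\le5\chi^2\exp\Bigl(-\Bigl(\frac{\eta\gamma}6-\frac{2\beta C_0J}\ell\Bigr)|R_j|\Bigr)\,.
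\ee
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:area} with $R=R_j$, and write out the bonds of block $j$ as sums over their indices $a,a'$. Each of these at most two bonds contributes the total weight $\sqrt\chi$. Including $a,a'$ in the label $\lambda$, we obtain
\be
\Omega=\int\tilde\nu(d\lambda)\,\kket{X_1^\lambda\otimes X_2^\lambda}\otimes y^\lambda\,,\qquad X_1^\lambda=\bigotimes_{c\subset R_j\setminus T}X_c^\lambda\,,\qquad X_2^\lambda=\bigotimes_{c\subset T}X_c^\lambda\otimes\langle a,a'|\,.
\ee
Here $\tilde\nu$ has total variation at most $\chi e^{\beta W}$, and $y^\lambda$ is a vector of norm at most 1 in the spaces of the other blocks. Put $X^\lambda=X_1^\lambda\otimes X_2^\lambda$; this is a map from $M_j$ to $\Hilbert_{R_j}$.

Let $\sigma$ and $\sigma'$ be obtained from $\Omega$ and $K_j\Omega$ by tracing out $\Hilbert_T\otimes M_j$. In the notation of Lemma~\ref{lem:decouple}, with $\Kilbert_2=\Hilbert_T$ and $g=g_j$,
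\be
\sigma'-\sigma=\iint\tilde\nu(d\lambda)\,\overline{\tilde\nu(d\lambda')}\ \Delta(X^\lambda,X^{\lambda'})\otimes|y^\lambda\rangle\langle y^{\lambda'}|\,.
\ee
By \eqref{Schatten} with $p=2$ and $p=2(1\mp\eta)$, the hypotheses of that lemma hold with
\be
b_1=\sum_{c\subset R_j\setminus T}|c|\,s_{1-\eta}(c)\,,\qquad b_2=\sum_{c\subset T}|c|\,s_{1+\eta}(c)\,,
\ee
and $b_2-b_1\ge\gamma|R_j|$ by \eqref{margin}. Hence $\EEE\|\sigma'-\sigma\|_{\tr}\le5\chi^2e^{2\beta W}e^{-\eta\gamma|R_j|/6}$. By Lemma~\ref{lem:Uhlmann}, $\delta_{j,T}^2\le\|\sigma'-\sigma\|_{\tr}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:CT}}\label{sec:pfthm}

We prove the two theorems together. For Theorem~\ref{thm:main} alone, take case (i).

\paragraph{Choice of constants.}
We first find $\eta$ and $\gamma>0$ such that \eqref{margin} holds for all large $\ell$. By Lemma~\ref{lem:entropy}, $c_0\le s_\alpha(c)\le\ln q$ for all $\alpha$. In case (i) we have $\theta\le1/4$, so $\eta=1/2$ and $\gamma=c_0/2$ will do. In case (ii), as $\ell\to\infty$,
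\be
s_\alpha(c)\ \longrightarrow\ \frac{p(\alpha\beta)-\alpha p(\beta)}{1-\alpha}
\ee
uniformly in $c$. As $\alpha\to1$, the right-hand side tends to $s=p(\beta)-\beta p'(\beta)$, and $s\ge c_0$. So \eqref{margin} holds with $\gamma=(1-2\theta)s/2$ if we take first $\eta$ small and then $\ell$ large.

Now fix $\ell$ so large that in addition
\be
\frac{2\beta C_0J}\ell+\frac{\ln2}{\ell^D}\le\frac{\eta\gamma}{12}\,.
\ee
Let $\delta_j$ be the maximum of $\delta_{j,T}$ over all unions of cells $T\subset R_j$ with $|R_j\setminus T|\le\theta|R_j|$. There are at most $2^{|R_j|/\ell^D}$ such sets, and $|R_j|\ge t$. Thus, Proposition~\ref{prop:block} gives
\be\label{eps1}
\EEE\,\delta_j^2\le5\chi^2e^{-\eta\gamma t/12}=:\varepsilon_1^2\,.
\ee
By \eqref{param}, every sufficiently large constant $C$ ensures that
\be\label{Cchoice}
8N\varepsilon_1\le\frac\varepsilon k\,,\qquad e^{-c_0t}\le\frac{\varepsilon^2}{72k^2}\,.
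\ee

\paragraph{The design property.}
Since $N\ge t$, Lemma~\ref{lem:entropy} and \eqref{Cchoice} give $\|\rho\|\le\varepsilon^2/(72k^2)$. By \eqref{param}, $n/\chi$ obeys the same bound. So Lemma~\ref{lem:design} applies to $A=\sqrt\rho$ with $x\le\varepsilon^2/36$. This proves Theorem~\ref{thm:main}(a).

\paragraph{All blocks at once.}
Let $U_j=U_{j,R_j}$ and $U=U_1\cdots U_n$. Operators that belong to different blocks commute, so
\be
(U-K_1\cdots K_n)\Omega=\sum_{j=1}^nK_1\cdots K_{j-1}\,U_{j+1}\cdots U_n\,(U_j-K_j)\Omega\,.
\ee
The $K_i$ have large norms, but they preserve squared lengths on average. Indeed, the vector $U_{j+1}\cdots U_n(U_j-K_j)\Omega$ has length at most $\delta_j$ and is independent of $g_1,\dots,g_{j-1}$. By \eqref{Kprop}, the $j$-th term therefore has mean square length at most $\EEE\delta_j^2$. It follows that $\EEE\|U\Omega-\Psi\otimes|0\rangle\|\le n\varepsilon_1$. As $U\Omega$ is a unit vector, $\|\psi-\Psi\|=|1-\|\Psi\||\le\|U\Omega-\Psi\otimes|0\rangle\|$, and so
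\be\label{global}
\EEE\,\bigl\|U\Omega-\psi\otimes|0\rangle\bigr\|\le2n\varepsilon_1\,.
\ee
With \eqref{Cchoice}, this gives \eqref{mainb}. Moreover,
\be\label{dim}
\dim(\Hilbert_{R_j}\otimes M_j)\le q^{4t(2\ell)^D}\chi^2\le\poly(Nk/\varepsilon)\,,
\ee
which completes the proof of Theorem~\ref{thm:main}.

\paragraph{Subsystems.}
Let $S$ be $\theta$-admissible. Put $T_j=R_j\setminus\bar S$ and $U^S=\prod_jU_{j,T_j}$. Since $U^S$ does not act on $\Hilbert_S$, the vector $U^S\Omega$ has exactly the reduced density matrix $\rho_S$ on $S$. Both $U_j\Omega$ and $U_{j,T_j}\Omega$ lie within $\delta_j$ of $K_j\Omega$. Exchanging one unitary at a time, we obtain $\|U\Omega-U^S\Omega\|\le2\sum_j\delta_j$. Therefore
\be
\bigl\|\rho_S^\psi-\rho_S\bigr\|_{\tr}\le2\bigl\|\psi\otimes|0\rangle-U^S\Omega\bigr\|\le2\bigl\|\psi\otimes|0\rangle-U\Omega\bigr\|+4\sum_j\delta_j\,.
\ee
The right-hand side does not depend on $S$. By \eqref{eps1}, \eqref{Cchoice}, and \eqref{global}, its expectation is at most $8n\varepsilon_1\le\varepsilon$. This is \eqref{CTbound}.

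\paragraph{Random blocks.}
Let $|\bar S|\le\theta'N$, and set $u_c=(1-\theta)|c|$ for $c\subset\bar S$ and $u_c=-\theta|c|$ otherwise. These numbers lie in an interval of length $(2\ell)^D$, and their average over all cells is at most $-(\theta-\theta')\ell^D$. The block $R_j$ violates admissibility if and only if $\sum_{c\subset R_j}u_c>0$. By Hoeffding's inequality for sampling without replacement \cite{Hoe63}, this has probability at most $\exp(-2t(\theta-\theta')^24^{-D})$. For large $C$, this is at most $\varepsilon/N^3$. A union bound over the blocks and the regions finishes the proof.\hfill$\square$

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:circuit}]
Let $\sigma_j$ be the reduced density matrix of $\Omega$ on $\Hilbert_{R_j}\otimes M_j$. For a unitary $V$ on this space,
\be
\|(V-K_j)\Omega\|^2=1+\|K_j\Omega\|^2-2\,\mathrm{Re}\,\tr(V\sigma_jK_j^*)\,.
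\ee
Let $\zeta$ be an inverse power of $2Nk/\varepsilon$. By \eqref{dim}, if $C'$ is large, then polynomially many runs of the given circuit yield estimates $\tilde\sigma_j$ with $\|\tilde\sigma_j-\sigma_j\|_{\tr}\le\zeta$ for all $j$, except with probability $\zeta$. Let $\tilde U_j$ maximize $\mathrm{Re}\,\tr(V\tilde\sigma_jK_j^*)$; it is found from a polar decomposition. As $\|K_j\|=\|g_j\|$, we have $\|(\tilde U_j-K_j)\Omega\|^2\le\delta_j^2+4\zeta\|g_j\|$, and hence
\be
\bigl\|\tilde U_1\cdots\tilde U_n\Omega-U\Omega\bigr\|\le\sum_j\Bigl(2\delta_j+2\sqrt{\zeta\|g_j\|}\Bigr)\,.
\ee
By \eqref{eps1}, \eqref{Cchoice}, and \eqref{global}, the terms $2\delta_j$ and the error of $U$ itself contribute at most $4n\varepsilon_1\le\varepsilon/(2k)$ in expectation. Since $\EEE\|g_j\|^2=\dim M_j$ is polynomial, all other errors, including those from rounding and from the given circuit, add up to less than $\varepsilon/(2k)$ for suitable $\zeta$ and $C'$. Finally, a unitary on $m$ qubits can be decomposed into $O(4^m)$ two-qubit gates in time $2^{O(m)}$ \cite{SBM06}. This applies to the $\tilde U_j$ and to the preparation of the bonds.
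\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
Fix $s$, and let $B_0=V_s^*BV_s-\tr(\rho V_s^*BV_s)I$. Then $\tr(\rho B_0)=0$ and $\|B_0\|\le2\|B\|$. By Lemma~\ref{lem:design}, the second moment of $\psi$ is within $\varepsilon$ of $\Mom_2(\rho)$. Hence
\be
\EEE|\langle\psi|B_0|\psi\rangle|^2\le\tr(\rho B_0\rho B_0^*)+\varepsilon\|B_0\|^2\le(\|\rho\|+\varepsilon)\|B_0\|^2\le8\varepsilon\|B\|^2\,.
\ee
The bound on the time average follows by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mc}]
We first select the energies. The function $m$ is supported in an interval of length at most $2JN+1$. So the set where $m(E)<\delta w/(4JN+2)$ has probability at most $\delta/2$. Let $m_\zeta(E)$ be the weight that $\rho$ gives to energies within $\zeta$ of $E-w$ or of $E$. Since $\int m_\zeta\,dE\le4\zeta$, the set where $m_\zeta(E)>\kappa m(E)$ has probability at most $4\zeta/(\kappa w)$. We take $\kappa=e^{-\beta}\varepsilon^4/1600$ and $\zeta=\kappa\delta w/8$, and we fix $E$ outside both sets.

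Let $F=P_Ee^{\beta(H-E)/2}$, so that $0\le F\le I$, and let $p_F=\tr(F\rho F)$. Then $p_F\ge e^{-\beta}m(E)$. Moreover, $F\rho F/p_F$ is the micro-canonical density matrix, its norm is at most $\|\rho\|/p_F$, and $F\Psi$ is a positive multiple of $P_E\phi$. We choose $C''$ so that $\varepsilon'\le\varepsilon^2\sqrt{p_F}/120$. Lemma~\ref{lem:design} applies to $A=F\sqrt{\rho/p_F}$ with $x\le\varepsilon'^2/(36p_F)$. It gives the design property and, by Chebyshev's inequality, $\|F\Psi\|^2\ge p_F/2$ with probability at least $1-\varepsilon/2$.

For the preparation, modify the function that defines $F$ within $\zeta$ of the two endpoints, so as to obtain a function $f$ with values in $[0,1]$ and Lipschitz constant $O(1/\zeta)$. Then
\be
\EEE\|(f(H)-F)\Psi\|^2=\tr\bigl[\rho\,(f(H)-F)^2\bigr]\le m_\zeta(E)\le\varepsilon^4p_F/1600\,.
\ee
The operator $H/\alpha$, for some $\alpha=O(N)$, is a block of a circuit of polynomial size. By Jackson's theorem, $f$ is within $\varepsilon'$ on $[-\alpha,\alpha]$ of a real polynomial $\tilde f$ of degree $\poly(1/\varepsilon')$. By \cite{GSLW19}, every real polynomial bounded by $1/2$ on this interval can be applied to $H$, again as a block of a circuit, at a cost linear in its degree. We can thus apply $\tilde f(H)/4$, with success signaled by a measurement of work qubits.

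Let $\Phi$ be the output of Corollary~\ref{cor:circuit}. Lemma~\ref{lem:design} gives $\EEE\|\psi-\Psi\|\le\varepsilon'$, so
\be
\EEE\,\bigl\|\tilde f(H)\Phi-F\Psi\otimes|0\rangle\bigr\|\le3\varepsilon'+\varepsilon^2\sqrt{p_F}/40\le\varepsilon^2\sqrt{p_F}/20\,.
\ee
By Markov's inequality, this norm is at most $\varepsilon\sqrt{p_F}/4$ with probability at least $1-\varepsilon/5$. If this holds and $\|F\Psi\|^2\ge p_F/2$, then the normalized output is within $\varepsilon$ of $\psi_\mc\otimes|0\rangle$, and the success probability is at least $p_F/100$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cond}]
We may take $f$ real. Define $F(v)=\|v\|^2f(v/\|v\|)$ on $\Hilbert_a$, with $F(0)=0$, and let $\xi_y=\langle y|\Psi\rangle/\sqrt{p_y}$. Then
\be
Q:=\sum_yp_yF(\xi_y)=\|\Psi\|^2\,\mathrm{Born}_a^\psi(f)\,.
\ee
All limits below are taken as $\varepsilon\to0$ and are uniform in the remaining data. We have $n/\chi\to0$, $\|\rho\|\to0$, and, by Lemma~\ref{lem:design}, $\|\Psi\|\to1$ in probability. So it suffices to show that $Q-\sum_yp_y\GAP(\rho_y)(f)\to0$ in mean square.

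The pair $(\xi_y,\xi_{y'})$ is a linear image of $\phi$. Its covariance matrix $\Sigma_{yy'}$ has the diagonal blocks $\rho_y,\rho_{y'}$ and the off-diagonal block $C_{yy'}=\langle y|\rho|y'\rangle/\sqrt{p_yp_{y'}}$. It lies in the compact set of positive semi-definite matrices with trace 2. The distribution of the pair is phase invariant, so by Lemma~\ref{lem:moments} each of its moments approaches the Gaussian one. Consequently, the averages of $F(\xi_y)$ and of $F(\xi_y)F(\xi_{y'})$ approach their Gaussian values uniformly. Otherwise we could pass to a sequence along which $\Sigma_{yy'}$ converges, and the method of moments would give a contradiction.

By \eqref{GAPdef}, the Gaussian average of $F(\xi_y)$ is $\GAP(\rho_y)(f)$, which identifies the limit of $\EEE Q$. The Gaussian covariance of $F(\xi_y)$ and $F(\xi_{y'})$ is a continuous function of $\Sigma_{yy'}$ that vanishes when $C_{yy'}=0$. By compactness, for every $\delta'>0$ it is at most $\delta'+c(\delta')\|C_{yy'}\|_2^2$ with some constant $c(\delta')$. Since
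\be
\sum_{y,y'}p_yp_{y'}\|C_{yy'}\|_2^2=\tr\rho^2\le\|\rho\|\to0\,,
\ee
the variance of $Q$ tends to 0.
\end{proof}

\section{Summary and Conclusions}\label{sec:concl}

We have shown that the main predictions of typicality can be had without exponential complexity. For every finite-range Hamiltonian and every positive temperature, one layer of unitaries on logarithmically many qubits turns the thermofield double into a pure state of the system alone. This state passes for a GAP-distributed one in all experiments on a given polynomial number of copies (Theorem~\ref{thm:main}), and it is thermal on macroscopic regions (Theorem~\ref{thm:CT}). Wherever the thermofield double can be prepared efficiently, so can typical wave functions of the canonical and the micro-canonical ensemble (Corollaries~\ref{cor:circuit} and \ref{cor:mc}). The proof uses only that thermal entropy grows with the volume, while the entanglement of the thermofield double grows with the surface.

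Two questions remain open. One is whether the cost can be made polynomial in $\log(1/\varepsilon)$ instead of $1/\varepsilon$. The other is whether the autonomous dynamics of a local Hamiltonian, started from a simple random state, produces a comparable ensemble in polynomial time.

\end{document}
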